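# A classification-free proof of the irreducibility criterion for Verma modules over symmetrizable Kac–Moody superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik recently determined when a Verma module over a symmetrizable Kac–Moody superalgebra is irreducible. Her proof controls the cancellations in Kac's determinant formula by means of the Hoyt–Serganova classification, two Weyl–Kac denominator identities, affine root multiplicities, and the description of the imaginary roots. We give a short uniform proof that uses none of these four inputs. They are replaced by the Jacobi identity and the finite-dimensional representations of $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody superalgebra over $\mathbb C$, with positive roots $\Delta^+$ and Weyl vector $\rho$. We use the definitions of [G], recalled in §2. We prove the main theorem of [G] in full generality.

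**Theorem A** (Gorelik). *The Verma module $M(\lambda)$ is irreducible if and only if*

1. *$2(\lambda+\rho,\alpha)\notin\mathbb Z_{>0}(\alpha,\alpha)$ for every even positive real root $\alpha$;*
2. *$2(\lambda+\rho,\alpha)\notin(2\mathbb Z_{\ge0}+1)(\alpha,\alpha)$ for every odd positive real root $\alpha$;*
3. *$2(\lambda+\rho,\alpha)\ne(\alpha,\alpha)$ for every positive imaginary root $\alpha$.*

### Previous work

The module $M(\lambda)$ is irreducible exactly when no Shapovalov determinant $\det S_\nu$ vanishes at $\lambda$. These polynomials were computed by Shapovalov [Sh] for semisimple Lie algebras, by Kac and Kazhdan [KK] for symmetrizable Kac–Moody algebras, and by Kac [K79, K86] for superalgebras (see also [G04]). Up to a nonzero scalar,

$$
\det S_\nu=\prod_{\mu}H_\mu^{\,c(\mu)K(\nu-\mu)},\qquad
c(\mu)=\sum_{\substack{m\ge1,\ \alpha\in\Delta^+\\ m\alpha=\mu}}(-1)^{(m+1)p(\alpha)}\dim\mathfrak g_\alpha . \tag{1}
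$$

Here $\mu$ runs over the nonzero elements of the positive root lattice, $H_\mu(\lambda)=(\lambda+\rho,\mu)-\frac12(\mu,\mu)$, $K$ is the Kostant partition function, and $p$ is the parity.

Two difficulties separate (1) from Theorem A. The terms of $c(\mu)$ have both signs and might cancel. Also, (1) involves all multiples of imaginary roots, while condition 3 involves only roots.

To my knowledge, [G] contains the only previous proof. It excludes cancellation by showing that $\dim\mathfrak g_{2\gamma}>\dim\mathfrak g_\gamma$ for odd imaginary $\gamma$, in three steps.

- The Hoyt–Serganova classification [H, S] reduces the problem to affine and anisotropic algebras.
- The affine case uses van de Leur's list [vdL] and the known root multiplicities.
- The anisotropic case compares the denominator identity of $\mathfrak g$ [K78] with that of the Kac–Moody algebra having the same Cartan matrix.

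For the second difficulty, [G] quotes the description of imaginary roots due to Kac [K78] and Gorelik–Kerbis [GK]. The proof in [GK] also uses the classification.

### What is new

Call a root $\gamma$ **thin** if $(\gamma,\gamma)\ne0$ and, for some $x$,
$$
\mathfrak g_\gamma=\mathbb Cx,\qquad \mathfrak g_{2\gamma}=\mathbb C[x,x].
$$
For even $\gamma$, the last condition says that $2\gamma$ is not a root. We reduce both difficulties to one statement.

**Theorem B.** *No imaginary root is thin.*

The new contribution is a direct proof of Theorem B, which treats all types of $\mathfrak g$ and both parities of $\gamma$ together. It shows that a thin imaginary root would lie strictly between two others, so that none can have minimal height.

The whole proof of Theorem A uses only formula (1), which is also the starting point of [G], and the elementary facts in §2. We do not reprove the auxiliary multiplicity formulas of [G], and we need no multiplicity inequality for isotropic roots.

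Three ideas are borrowed. Computing the kernel of a bracket with a Casimir operator is classical for graded Lie algebras; see, for example, [D]. Our choice of base adapts the passage to the antidominant chamber in [K90, Ch. 5]. Restricting to the multiples of one root follows [K90, §11.12].

## 2. Conventions and elementary facts

Let $\mathfrak g=\mathfrak g(A,\tau)$ be the contragredient superalgebra with symmetrizable matrix $A$, set of odd indices $\tau$, Cartan subalgebra $\mathfrak h$, and linearly independent simple roots $\Sigma$. It is *Kac–Moody* if $(A,\tau)$, and every datum obtained from it by even and odd reflections, satisfies the following for $j\ne i$:

- if $a_{ii}\ne0$, then $2a_{ij}/a_{ii}$ is a nonpositive integer, which is even when $i\in\tau$;
- if $a_{ii}=0$ and $i\notin\tau$, then $a_{ij}=0$.

A *base* is a set of simple roots obtained from $\Sigma$ by such reflections. A root is *real* if it belongs to a base. A root $\gamma$ is *imaginary* if neither $\gamma$ nor $\gamma/2$ is real, or equivalently, if it is not proportional to a real root.

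We write the adjoint action as a product: $av=[a,v]$ and $a^2v=[a,[a,v]]$. The following facts belong to the basic construction; see [K90, Chs. 1–3] and, for superalgebras, [S, GHS].

**The form.** The algebra $\mathfrak g$ has a nondegenerate even supersymmetric invariant form. For $a\in\mathfrak g_\mu$ and $b\in\mathfrak g_{-\mu}$ we have $[a,b]=(a,b)h_\mu$, where $h_\mu\in\mathfrak h$ corresponds to $\mu$. A root $\gamma$ is *isotropic* if $(\gamma,\gamma)=0$. Otherwise we put $\langle\mu,\gamma^\vee\rangle=2(\mu,\gamma)/(\gamma,\gamma)$. The Chevalley automorphism $\theta$ interchanges $\mathfrak g_\mu$ and $\mathfrak g_{-\mu}$.

**Bases.** Each base $\Pi$ gives a decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. Here $\mathfrak n^+$ is generated by vectors $e_\alpha\in\mathfrak g_\alpha$ and $\mathfrak n^-$ by vectors $f_\alpha\in\mathfrak g_{-\alpha}$, for $\alpha\in\Pi$. The reflection $\Pi\mapsto r_\alpha\Pi$ changes the sign only of the roots proportional to $\alpha$. Hence an imaginary root has the same sign for every base. If $\alpha$ is non-isotropic, then $r_\alpha\Pi=s_\alpha\Pi$, where $s_\alpha\mu=\mu-\langle\mu,\alpha^\vee\rangle\alpha$.

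**Real roots.** Let $\alpha\in\Pi$, $e=e_\alpha$ and $f=f_\alpha$. Then $\mathfrak g_\alpha=\mathbb Ce$ and $\mathfrak g_{2\alpha}=\mathbb C[e,e]$, and no other positive multiple of $\alpha$ is a root. We have $[e,e]\ne0$ exactly when $\alpha$ is odd and non-isotropic.

The vectors $e,f$ act locally nilpotently on $\mathfrak g$. If $\alpha$ is isotropic, then $e^2=f^2=0$ on $\mathfrak g$. For odd $\alpha$ this follows from $[e,e]=[f,f]=0$. For even $\alpha$ it holds because $e,f$ commute with $h_\alpha$ and with the Chevalley generators of the other simple roots.

**Strings.** Let $\gamma$ be any non-isotropic root, and let $x\in\mathfrak g_\gamma$ and $y\in\mathfrak g_{-\gamma}$ satisfy $(x,y)\ne0$. They generate a subalgebra $\mathfrak s$ isomorphic to $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$, according to parity.

In both cases, a finite-dimensional weight module over $\mathfrak s+\mathfrak h$ is a direct sum of irreducible modules, which we call *$\gamma$-strings*. A string has one-dimensional weight spaces, of weights
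$$
\beta,\ \beta+\gamma,\ \dots,\ \beta+n\gamma,\qquad n=-\langle\beta,\gamma^\vee\rangle,
$$
and $x,y$ give isomorphisms between adjacent weight spaces. In particular, the values of $\langle\,\cdot\,,\gamma^\vee\rangle$ on its weights are integers, symmetric about $0$.

If $\gamma$ is non-isotropic and not imaginary, local nilpotence makes $\mathfrak g$ a direct sum of $\gamma$-strings. For such $\gamma$, therefore,
$$
\langle\mu,\gamma^\vee\rangle\in\mathbb Z\quad\text{for every root }\mu. \tag{2}
$$

## 3. Two lemmas

Let $L=0$, or let $L=\mathbb Z\alpha$ for a real root $\alpha$. Put $\mathfrak l=\bigoplus_{\mu\in L}\mathfrak g_\mu$, where the weight space $\mathfrak g_0$ is $\mathfrak h$. Choose homogeneous bases of $\mathfrak l$ with $(l^i,l_j)=\delta_{ij}$, and let $\Omega=\sum_i l_i\otimes l^i$ be the Casimir tensor.

Let $\gamma$ be a root, and let $V\subset\mathfrak g$ be an $\mathfrak l$-submodule with weights in $\gamma+L$. Let $\Lambda^2V\subset V\otimes V$ be the span of the tensors
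$$
a\wedge b=a\otimes b-(-1)^{p(a)p(b)}b\otimes a .
$$
Denote by $R$ the kernel of the $\mathfrak l$-module map $\Lambda^2V\to\mathfrak g$ given by $a\wedge b\mapsto[a,b]$.

**Lemma 1.** $\Omega R=0$.

*Proof.* Let $z\in\mathfrak g$ have weight in $-\gamma+L$, and define $\iota_z(a\otimes b)=(z,a)b$. For homogeneous $a\in V$ we have $[z,a]\in\mathfrak l$. Invariance of the form gives
$$
[z,a]=\sum_i([z,a],l_i)\,l^i=-\sum_i(-1)^{p(a)p(l_i)}(z,l_ia)\,l^i .
$$
Thus $[[z,a],b]=-\iota_z\Omega(a\otimes b)$. By the Jacobi identity,
$$
[z,[a,b]]=-\iota_z\Omega(a\wedge b).
$$
So $\iota_z\Omega R=0$ for all such $z$. The functionals $(z,\cdot)$ separate the points of $V$, whence $\Omega R=0$. ∎

**Lemma 2.** *Let $\gamma$ be a positive non-isotropic imaginary root with $\mathfrak g_\gamma=\mathbb Cx$. There is a real root $\alpha$ such that*
$$
x^2f_\alpha\ne0,\qquad e_\alpha x\ne0,
$$
*and such that $\langle\gamma,\alpha^\vee\rangle\le0$ if $\alpha$ is non-isotropic.*

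*Proof.* **Choice of a base.** For a base $\Pi$, let $N(\Pi)$ be the number of unordered pairs $\{\mu,\nu\}$ of $\Pi$-positive roots with
$$
\mu+\nu=\gamma,\qquad (x,[\mathfrak g_{-\mu},\mathfrak g_{-\nu}])\ne0 .
$$
This number is finite. By invariance, the second condition is equivalent to $[\mathfrak g_{-\mu},x]\ne0$.

Reflecting at $\alpha\in\Pi$ affects only the pairs containing a multiple of $\alpha$. The other member of such a pair is positive for both bases, because $\gamma$ involves a simple root other than $\alpha$. Hence
$$
N(r_\alpha\Pi)-N(\Pi)=\#\{j>0:[\mathfrak g_{j\alpha},x]\ne0\}-\#\{j>0:[\mathfrak g_{-j\alpha},x]\ne0\}. \tag{3}
$$

Choose $\Pi$ to minimize $N(\Pi)$ and, subject to this, the $\Pi$-height of $\gamma$. Then every $\alpha\in\Pi$ has two properties.

(a) *If $e_\alpha x=0$, then $f_\alpha x=0$.* Indeed, the first count in (3) is zero, so by minimality the second is zero too.

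(b) *If $\alpha$ is non-isotropic, then $\langle\gamma,\alpha^\vee\rangle\le0$.* Otherwise, the decomposition into $j\alpha$-strings gives $[\mathfrak g_{-j\alpha},x]\ne0$ for every root $j\alpha$ with $j>0$. Reflecting at $\alpha$ would then lower the height of $\gamma$ without increasing $N$.

By (a) and (b), it suffices to find $\alpha\in\Pi$ with $x^2f_\alpha\ne0$.

**Choice of a simple root.** Suppose that $x^2f_\alpha=0$ for all $\alpha\in\Pi$. Put $y=\theta(x)$. Then $(x,y)\ne0$, and $y^2e_\alpha=0$ for all $\alpha\in\Pi$.

Let $\mathfrak p$ be the set of vectors killed by a power of $\operatorname{ad}x$. It is a subalgebra, since $\operatorname{ad}x$ or its square is an even derivation. It contains $\mathfrak h$, $\mathfrak n^-$ and $x$.

We claim that $e_\alpha\in\mathfrak p$ for each $\alpha\in\Pi$ in the support of $\gamma$. If not, then $f_\alpha\in\mathfrak p^\perp$. Since $\mathfrak p^\perp$ is $\mathfrak p$-stable, it contains the ideal of $\mathfrak n^-$ generated by $f_\alpha$. That ideal contains $y$, because every Lie monomial of weight $-\gamma$ involves $f_\alpha$. This contradicts $(x,y)\ne0$.

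Let $\mathfrak s$ be generated by $x$ and $y$. As $\dim\mathfrak g_\alpha=1$, the $\mathfrak s$-module generated by $e_\alpha$ is spanned by the vectors $x^ie_\alpha$ and $y^ie_\alpha$. For $\alpha$ in the support of $\gamma$ it is therefore finite-dimensional, and $\langle\alpha,\gamma^\vee\rangle$ is an integer.

Since $\langle\gamma,\gamma^\vee\rangle=2$, some such $\alpha$ has $w=\langle\alpha,\gamma^\vee\rangle\ge1$. Because $y^2e_\alpha=0$, all eigenvalues of $\gamma^\vee$ on this module are at least $w-2\ge-1$. They are symmetric about $0$, so they are exactly $\pm1$. Thus $xe_\alpha=0$ and $ye_\alpha\ne0$. Applying $\theta$ to the latter gives $xf_\alpha\ne0$, contrary to (a). ∎

## 4. Proof of Theorem B

Suppose that a thin imaginary root exists. Using $\theta$, we may take it positive. Choose a positive one, $\gamma$, of minimal height with respect to the original base $\Sigma$, and write $\mathfrak g_\gamma=\mathbb Cx$.

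Take $\alpha$ from Lemma 2 and put $e=e_\alpha$, $f=f_\alpha$. Thus $ex$, $fx$ and $[x,fx]$ are nonzero. We apply Lemma 1 with $L=\mathbb Z\alpha$ to the $\mathfrak l$-module $V$ generated by $x$. Since $\mathfrak g_{2\gamma}=\mathbb C[x,x]$, there are scalars $t_i$ with
$$
e^ix\wedge f^ix-t_i\,x\wedge x\in R_{2\gamma}\qquad(i\ge1). \tag{4}
$$
Taking $i=1$ shows that $R_{2\gamma}\ne0$.

**Case 1: $\alpha$ is isotropic.** Write $efx=tx$. Applying $e$ gives $0=t\,ex$, so $efx=0$. Likewise $fex=0$. Hence $V$ has basis $fx,x,ex$, and both $e$ and $f$ kill $ex$ and $fx$.

The space $(V\otimes V)_{2\gamma}$ has basis $x\otimes x$, $ex\otimes fx$, $fx\otimes ex$. The $\mathfrak h\otimes\mathfrak h$ part of $\Omega$ acts on it by the scalar
$$
(\gamma+\alpha,\gamma-\alpha)=(\gamma,\gamma)\ne0 .
$$
The remaining part is a combination of $e\otimes f$ and $f\otimes e$, and acts nilpotently. So $\Omega$ is invertible on this space. Since $R_{2\gamma}\neq0$, this contradicts Lemma 1.

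**Case 2: $\alpha$ is non-isotropic.** Since $\dim\mathfrak g_\gamma=1$, the module $V$ is a single $\alpha$-string, with weights $\beta,\dots,\beta+n\alpha$. Write $\gamma=\beta+k\alpha$. From $fx\ne0$ and $\langle\gamma,\alpha^\vee\rangle\le0$ we get
$$
1\le k\le n/2 .
$$

Counting weights gives $V\otimes V=V_0\oplus\dots\oplus V_n$, where $V_j$ is the string with lowest weight $2\beta+j\alpha$. For either parity of $\alpha$, the Casimir element $C=\sum_i l_il^i$ acts on a string with lowest weight $\mu$ by $(\mu,\mu-\alpha)$. Also,
$$
2\Omega=C_{V\otimes V}-C_V\otimes1-1\otimes C_V,\qquad 2(\beta,\alpha)=-n(\alpha,\alpha).
$$
Hence $\Omega$ acts on $V_j$ by
$$
\omega_j=(\beta,\beta)-\tfrac12\,j(2n+1-j)\,(\alpha,\alpha).
$$
These scalars are distinct for $0\le j\le n$. By Lemma 1, the nonzero module $R$ is a single string $V_j$, and $\omega_j=0$.

The elements (4) with $1\le i\le k$ are linearly independent, while $\dim R_{2\gamma}=1$. So $k=1$. It follows that $(\Lambda^2V)_{2\gamma-\alpha}$ is spanned by $x\wedge fx$. This vector is not in $R$, since $[x,fx]\ne0$. Thus $2\gamma=2\beta+2\alpha$ is the lowest weight of $R$, which means that $j=2$. The equation $\omega_2=0$ reads
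$$
(\beta,\beta)=(2n-1)(\alpha,\alpha). \tag{5}
$$

Let $\eta$ be either of the two end weights of $V$,
$$
\beta=\gamma-\alpha,\qquad s_\alpha\beta=\gamma+(n-1)\alpha .
$$
By (5), $\eta$ is non-isotropic and
$$
\langle\alpha,\eta^\vee\rangle=\pm\frac{n}{2n-1}.
$$
This is not an integer, since $n\ge2$. By (2), $\eta$ is imaginary.

Next we show that $\eta$ is thin. The modules $\mathfrak g/V$ and $\mathfrak g/[V,V]$ are sums of $\alpha$-strings. Because $\gamma$ is thin, the first has no weight $\gamma$ and the second has no weight $2\gamma$. Every string through $\eta$ passes through $\gamma$, and every string through $2\eta$ passes through $2\gamma$. Therefore $\mathfrak g_\eta\subset V$ and $\mathfrak g_{2\eta}\subset[V,V]$. As $\eta$ is an end weight of $V$, this gives $\mathfrak g_\eta=\mathbb Cu$ and $\mathfrak g_{2\eta}=\mathbb C[u,u]$ for some $u$.

Finally, $\eta\in\gamma+\mathbb Z\alpha$ is positive for a base containing $\alpha$. Being imaginary, it is positive for $\Sigma$ too.

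So $\gamma-\alpha$ and $\gamma+(n-1)\alpha$ are both positive thin imaginary roots. The $\Sigma$-height of $\alpha$ is nonzero, so one of them has smaller height than $\gamma$. This is a contradiction. ∎

## 5. Proof of Theorem A

**Corollary 3.** *Let $\gamma$ be a non-isotropic imaginary root.*

*(i) $m\gamma$ is a root for every integer $m\ge1$.*

*(ii) If $\gamma$ is odd, then $\dim\mathfrak g_{2\gamma}>\dim\mathfrak g_\gamma$.*

*Proof.* (i) Choose $x,y,\mathfrak s$ for $\gamma$ as in §2. Since $[y,\mathfrak g_\gamma]=\mathbb Ch_\gamma\subset\mathfrak s$, the quotient
$$
E=\Big(\mathfrak s+\sum_{m\ge1}\mathfrak g_{m\gamma}\Big)\Big/\mathfrak s
$$
is an $\mathfrak s$-module. All eigenvalues of $\gamma^\vee$ on $E$ are positive, so $E$ has no nonzero finite-dimensional submodule. A nonzero weight vector killed by $x$ would generate one. Hence $x$ acts injectively on $E$. By Theorem B, $E_\gamma\ne0$ or $E_{2\gamma}\ne0$. It follows that $E_{m\gamma}\ne0$ for all $m\ge2$.

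(ii) Apply Lemma 1 with $L=0$ and $V=\mathfrak g_\gamma$. Here $\Omega$ is the nonzero scalar $(\gamma,\gamma)$, so $\Lambda^2V$ embeds in $\mathfrak g_{2\gamma}$. As $V$ is odd, $\dim\Lambda^2V=d(d+1)/2$, where $d=\dim V$. This exceeds $d$ when $d\ge2$. When $d=1$, the embedding is not onto, by Theorem B. ∎

*Proof of Theorem A.* We determine the linear factors of the polynomials (1). Factors $H_\mu$ belonging to different rays are not proportional. We may therefore treat separately each ray spanned by a positive root.

*An isotropic ray.* Let $\alpha$ be the smallest root on the ray. All the factors $H_\mu$ on this ray are proportional to $(\lambda+\rho,\alpha)$. This factor occurs in $\det S_\alpha$ with exponent $\dim\mathfrak g_\alpha>0$. So the ray contributes exactly the condition $(\lambda+\rho,\alpha)\ne0$. Every isotropic root is real or imaginary, and for such a root each of conditions 1–3 says precisely this.

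On a non-isotropic ray, the factors $H_\mu$ are pairwise non-proportional. Thus $H_\mu$ divides some determinant exactly when $c(\mu)>0$; in that case it divides $\det S_\mu$. Note also that $H_{m\alpha}(\lambda)=0$ means $2(\lambda+\rho,\alpha)=m(\alpha,\alpha)$.

*A non-isotropic ray containing a real root $\alpha$.* If $\alpha$ is even, it is the only root on the ray, and $c(m\alpha)=1$ for all $m\ge1$. If $\alpha$ is odd, the roots on the ray are $\alpha$ and $2\alpha$, each of multiplicity one. Then $c(m\alpha)=1$ for odd $m$ and $c(m\alpha)=0$ for even $m$. This gives conditions 1 and 2.

*A non-isotropic ray whose roots are imaginary.* Each negative term $-\dim\mathfrak g_\alpha$ of $c(\mu)$ comes from a pair $(m,\alpha)$ with $m$ even and $\alpha$ odd. Match it with the term $\dim\mathfrak g_{2\alpha}$ coming from $(m/2,2\alpha)$. This matching is injective, and each matched sum is positive by Corollary 3(ii). Hence $c(\mu)>0$ exactly when $\mu$ is a positive integer multiple of a root. By Corollary 3(i), this happens exactly when $\mu$ is itself a root. This gives condition 3. ∎

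**Remark.** If one grants the classification and the description of imaginary roots, as [G] does, the argument becomes shorter still. One then needs only to exclude a thin odd imaginary root $\gamma$ in an anisotropic algebra. With simple roots normalized to have positive norm, we have $(\gamma,\gamma)<0$, and we may take $\gamma$ antidominant. Some $f_\alpha$ does not kill the nonzero vector $[x,x]$. The computation leading to (5) then gives $(\gamma,\gamma)=n(\alpha,\alpha)>0$, a contradiction. So Lemma 1 and this one computation replace both the denominator identities and the affine multiplicities. Lemma 2 and the rest of §4 remove the dependence on the classification and on [GK].

## References

[D] M. I. Dillon, *Constructing graded Lie algebras*, arXiv:math/0412179.

[G] M. Gorelik, *Irreducibility of Verma modules over symmetrizable Kac–Moody superalgebras*, arXiv:2610.06109.

[G04] M. Gorelik, *The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras*, J. Nonlinear Math. Phys. **11** (2004), no. 3.

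[GHS] M. Gorelik, V. Hinich and V. Serganova, *Root groupoid and related Lie superalgebras*, arXiv:2209.06253.

[GK] M. Gorelik and S. K. Kerbis, *On the root system of a Kac–Moody superalgebra*, arXiv:2311.17803.

[H] C. Hoyt, *Regular Kac–Moody superalgebras and integrable highest weight modules*, J. Algebra **324** (2010); arXiv:0810.2650.

[K78] V. G. Kac, *Infinite-dimensional algebras, Dedekind's $\eta$-function, classical Möbius function and the very strange formula*, Adv. Math. **30** (1978).

[K79] V. G. Kac, *Contravariant form for infinite-dimensional Lie algebras and superalgebras*, Lecture Notes in Physics **94**, Springer, 1979.

[K86] V. G. Kac, *Highest weight representations of conformal current algebras*, in: Topological and Geometrical Methods in Field Theory, World Scientific, 1986.

[K90] V. G. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

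[KK] V. G. Kac and D. A. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. **34** (1979).

[S] V. Serganova, *Kac–Moody superalgebras and integrability*, in: Developments and Trends in Infinite-Dimensional Lie Theory, Progr. Math. **288**, Birkhäuser, 2011.

[Sh] N. N. Shapovalov, *On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra*, Funct. Anal. Appl. **6** (1972).

[vdL] J. W. van de Leur, *A classification of contragredient Lie superalgebras of finite growth*, Comm. Algebra **17** (1989).
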